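\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\medskip\noindent\textbf{Remark}.}{\hfill$\square$}
\numberwithin{equation}{section}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\capa}{cap}
\newcommand{\dR}{\mathbb{R}}

\title[Wiener Regularity for the 3D Lam\'e System]{A Short Proof of Weighted Positivity and Wiener Type Regularity for the 3D Lam\'e System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}
We give a short proof of the theorems of Luo and Maz'ya on the operator $-\Delta-\alpha\grad\divg$ in $\dR^3$. Separation of variables shows that it is positive definite with its fundamental matrix as weight exactly when $\alpha^4\le 24(\alpha+1)^2(\alpha+2)$. Whenever this holds, a boundary point at which the Wiener integral diverges is regular.

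\section{The Main Results}
In \cite{LM10}, Luo and Maz'ya adapted the weighted positivity method of \cite{M02} to the 3D Lam\'e system
\[
  Lu=-\Delta u-\alpha\grad\divg u,\qquad \alpha>-1 .
\]
The weight is the fundamental matrix
\[
  \Phi(x)=\frac{c_\alpha}{r}\Bigl(I+\frac{\alpha}{\alpha+2}\,\omega\omega^T\Bigr),\qquad
  c_\alpha=\frac{\alpha+2}{8\pi(\alpha+1)},\quad r=|x|,\quad \omega=\frac xr .
\]

\begin{definition}
We call $L$ positive definite with weight $\Phi$ if $\int_{\dR^3}Lu\cdot\Phi u\,dx\ge0$ for every real vector field $u\in C_0^\infty(\dR^3\setminus\{0\})$.
\end{definition}

The first theorem of \cite{LM10} says that this property holds for $\alpha$ between $\alpha_-\approx-0.194$ and $\alpha_+\approx1.524$, and fails below $\alpha_-^{(c)}\approx-0.902$ and above $\alpha_+^{(c)}\approx39.450$. The same ranges appear in \cite{LM15}, and we know of no other proof. We obtain this theorem in a sharp form.

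\begin{theorem}\label{thm_pos}
The system $L$ is positive definite with weight $\Phi$ if and only if
\begin{equation}\label{eq_range}
  \alpha^4\le 24(\alpha+1)^2(\alpha+2).
\end{equation}
\end{theorem}

The quotient of the left side by the right side decreases on $(-1,0)$ and increases on $(0,\infty)$, so \eqref{eq_range} defines a closed interval. It contains $-0.85$ and $27$ but neither $-0.9$ nor $28$, and this gives both assertions of \cite{LM10}. Its endpoints are approximately $-0.859$ and $27.633$. Theorem \ref{thm_pos} is proved in Section \ref{sec_pos}.

For an open set $\Omega\subset\dR^3$, let $\mathring H^1(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in $H^1$. Its elements are extended by zero to $\dR^3$. We write $B_\rho$ for the open ball of radius $\rho$ about the origin $O$, and $D$ for the gradient in $\dR^3$.

\begin{definition}
A point of $\partial\Omega$ is regular with respect to $L$ if every solution of
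\begin{equation}\label{eq_dir}
  Lu=F,\qquad F\in C_0^\infty(\Omega),\quad u\in\mathring H^1(\Omega),
\end{equation}
tends to zero as $x\in\Omega$ approaches that point.
\end{definition}

\begin{definition}
For compact $K\subset\dR^3$, the harmonic capacity $\capa(K)$ is the infimum of $\int|D\varphi|^2dx$ over all $\varphi\in C_0^\infty(\dR^3)$ with $\varphi\ge1$ on $K$.
\end{definition}

In Section \ref{sec_wiener} we prove the second theorem of \cite{LM10}.

\begin{theorem}\label{thm_wiener}
If $L$ is positive definite with weight $\Phi$, $O\in\partial\Omega$, and
\begin{equation}\label{eq_wiener}
  \int_0^1\capa(\bar B_\rho\setminus\Omega)\,\rho^{-2}\,d\rho=\infty,
\end{equation}
then $O$ is regular with respect to $L$.
\end{theorem}

In \cite{LM10} the weighted form is expanded in Cartesian components and estimated term by term, once for each sign of $\alpha$. The resulting minors are examined by computer algebra, and the negative assertion rests on a criterion from \cite{LM07}. Here we write $L$ in terms of divergence and curl and observe that $\Phi$ is diagonal in vector spherical harmonics. One completion of squares and one $2\times2$ determinant then decide positivity for all $\alpha$ at once.

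For Theorem \ref{thm_wiener}, a direct test of the capacity replaces the capacitary Poincar\'e inequality and the iteration of \cite{LM10}. Unlike that iteration, it gives no rate of decay. The argument of \cite{LM10} uses the stronger inequality
\begin{equation}\label{eq_strong}
  \int Lu\cdot\Phi u\,dx\ge\frac12|u(0)|^2+c\int|Du|^2\frac{dx}{r},
\end{equation}
which is established there for $\alpha_-<\alpha<\alpha_+$. Ours needs only the hypothesis as stated, so it includes the endpoints of \eqref{eq_range}, where \eqref{eq_strong} is false.

The use of $\log r$, spherical harmonics and the Fourier transform comes from the work of Maz'ya, and of Mayboroda and Maz'ya, on polyharmonic operators; see \cite{MM14}. Lemma \ref{lem_cut} is the cutoff argument of \cite{M02,LM10}, which we reprove. The last step of Section \ref{sec_wiener} is a classical way of showing that a set is thin.

\section{Proof of Theorem \ref{thm_pos}}\label{sec_pos}
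Throughout, $c$ and $C$ are positive constants depending only on $\alpha$. Put
\[
  \beta=\alpha+1,\quad m=\frac{2\beta}{\beta+1},\quad b=\frac{(\beta-1)(m+1)}2,\quad
  \kappa=\frac{b}{\beta m+2},\quad \delta=\beta(\beta m+2)-b^2 .
\]
Then $\beta m+m=2\beta$, $c_\alpha=1/(4\pi m)$, and
\begin{align*}
  4(\alpha+2)^2\delta&=8(\alpha+1)(\alpha+2)(\alpha^2+3\alpha+3)-\alpha^2(3\alpha+4)^2\\
  &=24(\alpha+1)^2(\alpha+2)-\alpha^4 .
\end{align*}
Thus \eqref{eq_range} says that $\delta\ge0$. Since $L=\curl\curl-\beta\grad\divg$, its bilinear form is
\[
  a(u,v)=\int(\curl u\cdot\curl v+\beta\divg u\,\divg v)\,dx .
\]
Call a field $u\in H^1(\dR^3)$ \emph{admissible} if it has compact support and is smooth near $O$, and set $Q(u)=a(u,\Phi u)$. For $u\in C_0^\infty(\dR^3)$ this equals $\int Lu\cdot\Phi u\,dx$.

Let $\nabla$ be the gradient on $S^2$. Let $Y$ run through a real orthonormal basis of spherical harmonics, with $-\Delta_{S^2}Y=\lambda Y$ and $\lambda\in\{0,2,6,12,\dots\}$. We recall the standard facts about vector spherical harmonics \cite{BEG85}. The fields $Y\omega$, $\nabla Y$, $\omega\times\nabla Y$ form a complete orthogonal system in $L^2(S^2)$, with squared norms $1,\lambda,\lambda$. Write
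\[
  u=\sum_Y\bigl(f\,Y\omega+g\,\nabla Y+h\,\omega\times\nabla Y\bigr),
\]
where $f,g,h$ depend on $Y$ and on $t=\log r$, and $g=h=0$ if $\lambda=0$. Then, with $'=d/dt$,
\begin{equation}\label{eq_divcurl}
\begin{aligned}
  r\divg u&=\sum_Y(f'+2f-\lambda g)\,Y,\\
  r\curl u&=\sum_Y\bigl((g'+g-f)\,\omega\times\nabla Y-\lambda h\,Y\omega-(h'+h)\nabla Y\bigr).
\end{aligned}
\end{equation}
We abbreviate $s=2f-\lambda g$.

If $u$ is admissible, then $u=u(0)+O(e^t)$ and $\partial_tu=O(e^t)$ as $t\to-\infty$. Also $u(0)=(u(0)\cdot\omega)\omega+\nabla(u(0)\cdot\omega)$. So for $\lambda=2$ the functions $f$ and $g$ have a common limit at $-\infty$, and
\begin{equation}\label{eq_limit}
  \sum_{\lambda=2}f(-\infty)^2=\int_{S^2}(u(0)\cdot\omega)^2d\sigma=\frac{4\pi}3|u(0)|^2 .
\end{equation}
All other coefficients, all first derivatives and all the functions $s$ are $O(e^t)$.

\begin{lemma}\label{lem_id}
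For admissible $u$,
\[
  Q(u)=\frac12|u(0)|^2+c_\alpha\sum_Y\Bigl(q_Y+\int_{\dR}(\lambda h'^2+\lambda^2h^2)\,dt\Bigr),
\]
where
\begin{equation}\label{eq_q}
  q_Y=\int_{\dR}\bigl(\beta mf'^2+\lambda g'^2+2bf's+\beta s^2+m(\lambda-2)f^2\bigr)\,dt .
\end{equation}
If $\lambda=2$, then
\begin{equation}\label{eq_q2}
  q_Y=\int_{\dR}\Bigl(\beta m(f'+\kappa s)^2+2(g'+\kappa s)^2+\frac{\delta}{\beta m+2}\,s^2\Bigr)dt .
\end{equation}
\end{lemma}

\begin{proof}
The coefficients of $\Phi u$ are $c_\alpha e^{-t}(mf,g,h)$, and $dx=r^3\,dt\,d\sigma$. Hence \eqref{eq_divcurl} and Parseval's identity give $Q(u)=c_\alpha\sum_Y\int J\,dt$, where
\[
  J=\beta(f'+2f-\lambda g)(mf'+mf-\lambda g)+\lambda(g'+g-f)(g'-mf)+\lambda^2h^2+\lambda(h'+h)h' .
\]
Because $\beta m+m=2\beta$, the terms in $f,g$ without derivatives add up to
\begin{equation}\label{eq_zero}
  m(2\beta+\lambda)f^2-4\beta\lambda fg+\beta\lambda^2g^2=\beta s^2+m(\lambda-2)f^2 .
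\end{equation}
The terms with exactly one derivative add up to
\[
  3\beta mff'-\lambda(m+1)(\beta f'g+fg')+\lambda(gg'+hh')=2bf's+W',
\]
where $W=(\frac32\beta m-2b)f^2-\lambda(m+1)fg+\frac\lambda2(g^2+h^2)$. Now $W(+\infty)=0$, and $W(-\infty)=0$ unless $\lambda=2$. In that case
\[
  W(-\infty)=\bigl(\tfrac32\beta m-2b-2m-1\bigr)f(-\infty)^2=-\tfrac32mf(-\infty)^2 .
\]
By \eqref{eq_limit}, the terms $W'$ contribute $2\pi mc_\alpha|u(0)|^2=\frac12|u(0)|^2$ to $Q(u)$. Finally, for $\lambda=2$ we have $2g'=2f'-s'$, so the integrands in \eqref{eq_q} and \eqref{eq_q2} differ by $\kappa(s^2)'$, whose integral is zero.
\end{proof}

We separate the modes that occur in \eqref{eq_q2} by writing
\[
  u=p+w,\qquad p=\sum_{\lambda=2}(f\,Y\omega+g\,\nabla Y).
\]

\begin{lemma}\label{lem_low}
If $\delta\ge0$, then for admissible $u$,
\begin{align*}
  Q(u)\ge\frac12|u(0)|^2&+c\int\Bigl(\frac{|Dw|^2}{r}+\frac{|w|^2}{r^3}\Bigr)dx\\
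  &+c\sum_{\lambda=2}\int_{\dR}\bigl((f'+\kappa s)^2+(g'+\kappa s)^2+\delta s^2\bigr)\,dt .
\end{align*}
\end{lemma}

\begin{proof}
The last sum comes from \eqref{eq_q2}. The integral containing $w$ is the squared norm of $w$ in $H^1(\dR\times S^2)$. The squared $H^k(S^2)$ norm of a scalar series $\sum\gamma_YY$ is comparable to $\sum(1+\lambda)^k\gamma_Y^2$. Using this with $k=1$ for the $f$'s and $k=2$ for the $g$'s and $h$'s, we bound that integral by
\[
  C\sum_Y\int_{\dR}\bigl(|X'|^2+(1+\lambda)|X|^2\bigr)dt,\qquad X=(f,\sqrt\lambda\,g,\sqrt\lambda\,h),
\]
with $f,g$ omitted when $\lambda=2$. Lemma \ref{lem_id} controls the terms in $h$. It remains to show that $q_Y$ controls those in $f,g$ when $\lambda\ne2$.

For $\lambda=0$ we have $q_Y=\beta m\int(f'^2+2f^2)\,dt$. Let $\lambda\ge6$, and let $Z(\tau)$ be the unitary Fourier transform of $(f,\sqrt\lambda\,g)^T$. By \eqref{eq_q} and \eqref{eq_zero}, $q_Y=\int Z^*MZ\,d\tau$, where
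\[
  M=\begin{bmatrix}
    m(\beta\tau^2+2\beta+\lambda)&-\sqrt\lambda\,(2\beta-ib\tau)\\
    -\sqrt\lambda\,(2\beta+ib\tau)&\tau^2+\beta\lambda
  \end{bmatrix}.
\]
We have $0<\operatorname{tr}M\le C(\tau^2+\lambda)$ and
\begin{align*}
  \det M&=\beta m\bigl(\tau^4-(\lambda-2)\tau^2+\lambda(\lambda-2)\bigr)+\delta\lambda\tau^2\\
  &\ge\beta m\bigl(\tau^4-\lambda\tau^2+\tfrac23\lambda^2\bigr)\ge c(\tau^2+\lambda)^2 .
\end{align*}
So both eigenvalues of $M$ are at least $\det M/\operatorname{tr}M\ge c(\tau^2+\lambda)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pos}]
If $\delta\ge0$, apply Lemma \ref{lem_low}. If $\delta<0$, then $\kappa\ne0$. Fix one $Y$ with $\lambda=2$ and a nonzero real $\psi\in C_0^\infty(\dR)$, and take
\[
  u=f\,Y\omega+g\,\nabla Y,\qquad f(t)=\psi(\varepsilon t),\quad g=f+\frac{f'}{2\kappa}.
\]
Then $u\in C_0^\infty(\dR^3\setminus\{0\})$ and $\kappa s=-f'$. By Lemma \ref{lem_id},
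\[
  Q(u)=\frac{c_\alpha}{\kappa^2}\Bigl(\frac{\varepsilon^3}2\int\psi''^2\,dt+\frac{\delta\varepsilon}{\beta m+2}\int\psi'^2\,dt\Bigr),
\]
which is negative for small $\varepsilon>0$.
\end{proof}

\begin{remark}
For $\lambda=2$ the field $Y\omega+\nabla Y=D(rY)$ is constant, so $r|Dp|\le C\sum_{\lambda=2}(|f'|+|g'|+|s|)$. Thus Lemma \ref{lem_low} gives \eqref{eq_strong} when $\delta>0$. When $\delta=0$, the fields just constructed violate \eqref{eq_strong}: its left side is of order $\varepsilon^3$, while its right side is at least $c\varepsilon\int\psi'^2dt$.
\end{remark}

\section{Proof of Theorem \ref{thm_wiener}}\label{sec_wiener}
By Theorem \ref{thm_pos} we have $\delta\ge0$. Let $u$ solve \eqref{eq_dir}; by interior regularity it is smooth in $\Omega$. A dilation does not affect \eqref{eq_wiener}, so we may assume that $F=0$ in $B_2$. Fix $\eta\in C_0^\infty(B_{5/3})$ with $\eta=1$ on $B_{4/3}$, and put
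\[
  \eta_\rho(x)=\eta(x/\rho),\qquad S_\rho=\{\rho<r<2\rho\},\qquad N(\rho)=\rho^{-3}\int_{S_\rho}|u|^2dx .
\]

\begin{lemma}\label{lem_cut}
We have
\begin{align}
  \sup_{\Omega\cap B_\rho}|u|^2&\le CN(\rho)&&(0<\rho\le1),\label{eq_sup}\\
  Q\bigl((\eta_1-\eta_\rho)u\bigr)&\le CN(1)&&(0<\rho\le\tfrac12).\label{eq_bounded}
\end{align}
\end{lemma}

\begin{proof}
Choose $\chi\in C_0^\infty(S_\rho)$ with $|D\chi|\le C/\rho$ and $\chi=1$ on $E_\rho=\operatorname{supp}D\eta_\rho$. Since $a(u,\chi^2u)=0$,
\[
  \min(1,\beta)\int|D(\chi u)|^2dx\le a(\chi u,\chi u)=\int\bigl(|D\chi\times u|^2+\beta(D\chi\cdot u)^2\bigr)dx .
\]
This gives Caccioppoli's inequality $\rho^{-1}\int_{E_\rho}|Du|^2dx\le CN(\rho)$.

Now let either $\zeta=\eta_\rho$ and $y\in\Omega\cap B_\rho$, or $\zeta=\eta_1-\eta_\rho$ with $\rho\le\frac12$ and $y=O$. In both cases $\zeta u$ is smooth near $y$. Put $v=\Phi(\cdot-y)\zeta u$. Then $a(u,\zeta v)=0$. Indeed, $\zeta v$ belongs to $\mathring H^1(\Omega)$ and is supported in $B_2$, except in the first case for a $W^{1,1}$ summand supported near $y$, where $u$ is a smooth solution of $Lu=0$. Therefore
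\[
  a(\zeta u,v)=a(\zeta u,v)-a(u,\zeta v)\le C\int|D\zeta|\bigl(|u||Dv|+|Du||v|\bigr)dx .
\]
Since $|x-y|\ge\rho/3$ on $E_\rho$, the part of this integral over $E_\rho$ is at most
\[
  C\int_{E_\rho}\bigl(\rho^{-2}|u||Du|+\rho^{-3}|u|^2\bigr)dx\le CN(\rho).
\]
In the first case, Lemma \ref{lem_low} with the origin moved to $y$ gives $|u(y)|^2\le2a(\zeta u,v)$, and \eqref{eq_sup} follows. In the second case $E_1$ contributes in the same way, so $Q(\zeta u)\le C(N(\rho)+N(1))$. Here $N(\rho)\le CN(1)$, by \eqref{eq_sup} for the unit ball.
\end{proof}

We now expand the solution as in Section \ref{sec_pos} and write $u=p+w$. Let $A_j$ be the closure of $S_{2^{-j}}$.

\begin{lemma}\label{lem_asym}
We have
\begin{equation}\label{eq_w}
  \int_{B_1}\Bigl(\frac{|Dw|^2}{r}+\frac{|w|^2}{r^3}\Bigr)dx<\infty,
\end{equation}
and there are constant vectors $e_j$ such that $\max_{A_j}|p-e_j|\to0$ as $j\to\infty$.
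\end{lemma}

\begin{proof}
Apply Lemma \ref{lem_low} to $(\eta_1-\eta_\rho)u$, which equals $u$ for $2\rho<r<1$, and let $\rho\to0$. By \eqref{eq_bounded} we obtain \eqref{eq_w}. We also find, for $\lambda=2$, that $f'+\kappa s$, $g'+\kappa s$ and $\delta s$ lie in $L^2(-\infty,0)$. Hence so does $s'=2(f'-g')$.

We claim that $s(t)\to0$ as $t\to-\infty$. For each fixed $T>0$, the Cauchy--Schwarz inequality on $(t-T,t)$ gives
\[
  f(t)-f(t-T)=-\kappa Ts(t)+o(1).
\]
By \eqref{eq_sup}, $f$ is bounded on $(-\infty,0)$. As $T$ is arbitrary, the claim follows if $\kappa\ne0$. If $\kappa=0$, then $\delta>0$, and the claim holds because $s\in H^1(-\infty,0)$.

It follows that $f-g\to0$ and that $\int_{t-1}^t|g'|\to0$. This proves the assertion about $p$, since
\[
  p=\sum_{\lambda=2}\bigl(g\,D(rY)+(f-g)\,Y\omega\bigr)
\]
and the three fields $D(rY)$ are constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_wiener}]
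Suppose that $u$ does not tend to zero at $O$. By \eqref{eq_sup}, the numbers $N(2^{-j})$ stay away from zero. Lemma \ref{lem_asym} gives $N(2^{-j})\le C|e_j|^2+o(1)$. So there is $\varepsilon>0$ such that, for all large $j$,
\[
  |e_j|\ge\varepsilon\qquad\text{and}\qquad p\cdot e_j>\tfrac12|e_j|^2\ \text{ on }A_j .
\]

Let $K_j=A_j\setminus\Omega$. Choose a smooth cutoff $\chi_j$ that equals $1$ on $A_j$, is supported in $\tilde A_j=A_{j-1}\cup A_j\cup A_{j+1}$, and satisfies $0\le\chi_j\le1$ and $|D\chi_j|\le C2^j$. Take $u_k=p_k+w_k\in C_0^\infty(\Omega)$ converging to $u$ in $H^1$. The six coefficients of $p_k$ converge in $H^1_{\rm loc}(\dR)$, so on $\tilde A_j$ we have $p_k\to p$ uniformly and $w_k\to w$ in $H^1$. On $K_j$ we have $w_k=-p_k$. Hence for large $k$ the function
\[
  -2|e_j|^{-2}\chi_j\,w_k\cdot e_j\in C_0^\infty(\dR^3)
\]
is at least $1$ on $K_j$. Using it in the definition of capacity and letting $k\to\infty$, we get
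\[
  2^j\capa(K_j)\le C\varepsilon^{-2}\int_{\tilde A_j}\Bigl(\frac{|Dw|^2}{r}+\frac{|w|^2}{r^3}\Bigr)dx
\]
for all large $j$. By \eqref{eq_w}, $\sum_{j\ge1}2^j\capa(K_j)<\infty$.

Capacity is subadditive, and $\capa(\bar B_\rho)\to0$ as $\rho\to0$. Thus $\capa(\bar B_\rho\setminus\Omega)\le\sum_{j\ge i}\capa(K_j)$ for $2^{-i}\le\rho\le2^{1-i}$, and
\[
  \int_0^1\capa(\bar B_\rho\setminus\Omega)\,\rho^{-2}d\rho
  \le\sum_{i\ge1}2^{i-1}\sum_{j\ge i}\capa(K_j)
  \le\sum_{j\ge1}2^j\capa(K_j)<\infty .
\]
This contradicts \eqref{eq_wiener}.
\end{proof}

\end{document}
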